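\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Babs}[1]{\Big|#1\Big|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Vector-valued Fourier series via stopped martingales]
{Pointwise convergence of vector-valued Fourier series via stopped martingales}
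\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the vector-valued Carleson theorem of Hyt\"onen and Lacey: if $Y=[X,H]_\theta$ with $X$ a UMD space and $H$ a Hilbert space, then the maximal partial sum operator is bounded on $L^p(\R;Y)$ for all $p\in(1,\infty)$. The scalar theorem is not assumed. The proof combines a greedy choice of frequencies with the definition of UMD, applied to bounded dyadic martingales. An independent last section extends it to all UMD spaces, and so recovers a recent theorem of Di Plinio.
\end{abstract}

\section{Introduction}

This paper concerns the theorem of Carleson \cite{Carleson} and Hunt \cite{Hunt} for functions with values in a complex Banach space $Y$. Our aim is a short proof, from first principles, of the extension found by Hyt\"onen and Lacey \cite{HL}.

Recall that $Y$ is a \emph{UMD space} if for one, and then for every, $q\in(1,\infty)$ there is a constant $\beta$ such that
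\begin{equation}\label{eq:UMD}
  \BNorm{\sum_j\eps_jd_j}{q}\leq\beta\BNorm{\sum_jd_j}{q}
\end{equation}
for all finite $Y$-valued martingale difference sequences $(d_j)$ and all signs $\eps_j$. It is an \emph{intermediate UMD space} if it is a complex interpolation space $[X,H]_\theta$, where $X$ is UMD, $H$ is Hilbert and $0<\theta<1$. Such a space is itself UMD; see \cite[Section 4.2]{HNVW} for these facts. The Schatten classes with exponent in $(1,\infty)$ are examples.

Write $e_\xi(x):=e^{2\pi i\xi x}$ and $\hat f(\xi):=\int e_{-\xi}f$, and let
\begin{equation*}
  S_{m,n}f(x):=\int_m^n\hat f(\xi)e_\xi(x)\ud\xi,\qquad
  S^*f(x):=\sup_{m<n}\abs{S_{m,n}f(x)}.
\end{equation*}
For $f\in L^p(\R;Y)$, we understand $S_{m,n}f$ as the convolution of $f$ with the function $\int_m^ne_\xi\ud\xi\in L^{p'}(\R)$.

\begin{theorem}[Hyt\"onen--Lacey]\label{thm:main}
If $Y$ is an intermediate UMD space and $1<p<\infty$, then every $f\in L^p(\R;Y)$ satisfies
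\begin{equation*}
  \Norm{S^*f}{L^p(\R)}\lesssim\Norm{f}{L^p(\R;Y)},
\end{equation*}
and $S_{m,n}f\to f$ almost everywhere as $m\to-\infty$ and $n\to\infty$.
\end{theorem}

The case of UMD lattices goes back to Rubio de Francia \cite{RdF}. The proof in \cite{HL} adapts the phase plane analysis of Lacey and Thiele \cite{LT} by means of a quasi-orthogonality estimate for trees, called Fourier tile-type. Amenta and Uraltsev \cite{AU} obtained a variational strengthening using outer Lebesgue spaces. Recently Di Plinio \cite{DP} has proved the theorem in every UMD space, through a packing inequality for single tiles, a size lemma and phase-space projections of trees. The Walsh analogue is due to Chang, Jiao, Os\k{e}kowski and Wu \cite{CJOW}.

The work closest to ours is the short proof of the scalar theorem by Fragkos and Krause \cite{FK}. The outline of Section~\ref{sec:proof} is theirs. One truncates $f$ and, at each point, sorts the scales by the size $\delta$ of the local averages of $e_{-\xi}f$. After discarding logarithmically many scales, one exchanges $\xi$ for one of a few frequencies chosen in advance. A pointwise analysis by levels also appears in \cite{DP}.

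We simplify this scheme in two ways. First, we apply it to Petermichl's dyadic shift \cite{Pet}, and measure size by a monotone quantity like that of \cite{LT}. Each chosen frequency then needs just one stopped martingale, which is bounded by $O(\delta)$ because it telescopes. This replaces the longest part of \cite{FK}, with its iterated stopping construction, Calder\'on--Zygmund error terms and John--Nirenberg estimates. In $L^q$ with $q$ large, the gain $\delta^q$ outweighs the number of frequencies. (We do not pursue the weak-type constant $O(p+p')$ obtained in \cite{FK}.) Second, we choose the frequencies by a greedy algorithm in a Hilbert space. An intermediate space enters only through a pointwise comparison of $f$ with a Hilbert space valued function, so no operator has to be interpolated between $X$ and $H$.

As a result there are no wave packets, densities or tile-type, no $T(1)$ theorem or BMO, and no separate argument for small $p$. Besides the above facts on UMD, we quote Doob's maximal inequality, the Marcinkiewicz interpolation theorem and Calder\'on's inequality \eqref{eq:Calderon}.

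\medskip

The paper is arranged as follows. Section~\ref{sec:around} reduces the theorem, and its periodic version, to a dyadic estimate. Section~\ref{sec:trees} treats a single frequency. The next two sections choose the frequencies, in Hilbert spaces and in interpolation spaces, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, deals with general UMD spaces.

\section{Reductions around the main theorem}\label{sec:around}

A \emph{grid} is a collection of intervals of the form
\begin{equation*}
  \D=\D_{t,r,d}:=\{t+2^{-j}r[i,i+1):\ i\in\Z,\ j=0,\dots,d-1\},
\end{equation*}
so it has finitely many generations. Implicit constants may depend on $Y$ and on exponents, but never on the grid. We write $\ave{f}_I$ for the average of $f$ over $I$, and $I_-,I_+$ for the left and right halves of $I$. Put
\begin{equation*}
  h_I:=1_{I_-}-1_{I_+},\qquad k_I:=h_{I_-}-h_{I_+},
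\end{equation*}
and define the dyadic shift and its maximal modulation by
\begin{equation*}
  Wf:=\sum_{I\in\D}\ave{fh_I}_I\,k_I,\qquad
  Cf(x):=\sup_{\xi\in\R}\abs{W(e_{-\xi}f)(x)}.
\end{equation*}

\begin{proposition}\label{prop:reduction}
Let $Y$ be a Banach space and $1<p<\infty$. If $\Norm{Cf}{p}\lesssim\Norm{f}{p}$ on $L^p(\R;Y)$ for all grids, then the conclusions of Theorem~\ref{thm:main} hold. So do their analogues for the partial sums $s_{m,n}f$ of the Fourier series of $f\in L^p(\T;Y)$.
\end{proposition}

\begin{proof}
We repeat Petermichl's averaging argument \cite{Pet}. Let $h:=h_{[0,1)}$, $k:=k_{[0,1)}$ and $\psi(u):=\int k(u+v)h(v)\ud v$. About the point $\frac12$, the function $h$ is odd and $k$ is even. Hence $\psi$ is odd, and $\abs{\hat\psi(s)}=\abs{\hat k(s)\hat h(s)}\lesssim\min(\abs{s},\abs{s}^{-2})$. Moreover,
\begin{equation*}
  c:=\int_0^\infty\hat\psi(s)\frac{\ud s}{s}
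  =-i\pi\int_0^\infty\psi(u)\ud u
  =-i\pi\int_0^1k(w)\min(w,1-w)\ud w=\frac{i\pi}{8}\neq0.
\end{equation*}

The intervals of length $s$ contribute $s^{-1}\sum_{\abs{I}=s}k_I(x)h_I(y)$ to the kernel of $W$. The mean of this expression over $t\in[0,r)$ is $s^{-1}\psi((x-y)/s)$. Take $d=2\ell$, and integrate also over $r\in[2^{\ell-1},2^\ell)$ with respect to $\ud r/r$. The result is the Fourier multiplier with symbol
\begin{equation*}
  \int_{2^{-\ell}}^{2^\ell}\hat\psi(s\eta)\frac{\ud s}{s},
\end{equation*}
which converges boundedly to $c\sign\eta$ as $\ell\to\infty$. For $f\in C_c^\infty(\R;Y)$ and all $x,\xi$, it follows that
\begin{equation*}
  \Babs{c\int\sign(\eta-\xi)\hat f(\eta)e_\eta(x)\ud\eta}
  \leq\liminf_{\ell\to\infty}\int_{2^{\ell-1}}^{2^\ell}\int_0^rC_{t,r,2\ell}f(x)\frac{\ud t}{r}\frac{\ud r}{r},
\end{equation*}
where the subscripts indicate the grid. Since $2\cdot1_{(m,n)}(\eta)=\sign(\eta-m)-\sign(\eta-n)$ almost everywhere, Fatou's lemma and Minkowski's inequality give $\Norm{S^*f}{p}\lesssim\Norm{f}{p}$. This extends to $L^p(\R;Y)$ by Fatou's lemma, because each map $f\mapsto S_{m,n}f(x)$ is continuous there. Convergence holds on the dense subspace $C_c^\infty(\R;Y)$, and the maximal inequality carries it to all $f$.

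For the circle, fix a Schwartz function $\phi$ without zeros on $[0,1]$ such that $\hat\phi$ is supported in $(-\frac12,\frac12)$. Every trigonometric polynomial $P$ satisfies $\phi\,s_{m,n}P=S_{m-1/2,n+1/2}(\phi P)$, and $\sum_{j\in\Z}\abs{\phi(\cdot+j)}^p$ is bounded above and below. This gives the periodic maximal inequality for $P$, and density concludes as before.
\end{proof}

\section{Trees}\label{sec:trees}

Fix a grid $\D$. For a locally integrable $f$, an interval $I\in\D$ and $\xi\in\R$, let
\begin{equation*}
  c_I(\xi):=\ave{e_{-\xi}fh_I}_I,\qquad
  \sigma_f(I,\xi):=\max_\pm\abs{\ave{e_{-\xi}f}_{I_\pm}}.
\end{equation*}
Both $\abs{c_I(\xi)}$ and $\abs{\ave{e_{-\xi}f}_I}$ are at most $\sigma_f(I,\xi)$, and $\sigma_f(I,\xi)\leq2\ave{\abs{f}}_I$.

The \emph{tree} $\mathcal{T}(K,\eta,\lambda)$ with top $(K,\eta)\in\D\times\R$ and height $\lambda>0$ consists of all $I\in\D$ such that $I\subseteq K$ and
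\begin{equation*}
  \sigma_f(J,\eta)\leq\lambda\quad\text{for every $J\in\D$ with }I\subseteq J\subseteq K.
\end{equation*}
Its maximal function is
\begin{equation*}
  T_{K,\eta,\lambda}(x):=\sup_{s>0}\Babs{\sum_{I\in\mathcal{T}(K,\eta,\lambda),\ \abs{I}\geq s}c_I(\eta)k_I(x)}.
\end{equation*}
The next lemma is the only use of \eqref{eq:UMD}. The randomization in its proof is the standard way to bound the shift in a UMD space.

\begin{lemma}[Tree lemma]\label{lem:tree}
If $Y$ is UMD and $1<q<\infty$, then
\begin{equation*}
  \Norm{T_{K,\eta,\lambda}}{q}\lesssim\lambda\abs{K}^{1/q}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $u_j$ and $v_j$ be the sums of $c_I(\eta)h_I$ and of $c_I(\eta)k_I$, respectively, over the intervals of the tree with $\abs{I}=2^{-j}\abs{K}$. Both $(u_j)$ and $(v_j)$ are martingale difference sequences on $K$.

If $I'$ is the half of $I$ that contains $x$, then
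\begin{equation*}
  c_I(\eta)h_I(x)=\ave{e_{-\eta}f}_{I'}-\ave{e_{-\eta}f}_I.
\end{equation*}
The intervals of the tree that contain $x$, if any, form an unbroken chain starting from $K$. So $\sum_ju_j(x)$ telescopes to a difference of two averages of norm at most $\lambda$, and $\abs{\sum_ju_j}\leq2\lambda1_K$.

At each point we have $v_j(x)=\pm u_j(x)$. With independent random signs $\eps_j$, Doob's inequality and two applications of \eqref{eq:UMD} now give
\begin{equation*}
  \Norm{T_{K,\eta,\lambda}}{q}^q
  \lesssim\BNorm{\sum_jv_j}{q}^q
  \lesssim\Exp\BNorm{\sum_j\eps_jv_j}{q}^q
  =\Exp\BNorm{\sum_j\eps_ju_j}{q}^q
  \lesssim\BNorm{\sum_ju_j}{q}^q\lesssim\lambda^q\abs{K}.\qedhere
\end{equation*}
\end{proof}

\section{Frequency lists in a Hilbert space}

We next select the tops of the trees.

\begin{definition}
A \emph{list} is a finite family $\mathbb{P}$ of pairs $(K,\eta)\in\D\times\R$, with repetitions allowed. Its counting function is $N:=\sum_{(K,\eta)\in\mathbb{P}}1_K$. The list \emph{captures $g$ at level $\eps$} if, whenever $x\in I\in\D$ and $\sigma_g(I,\xi)>\eps$, some $(K,\eta)\in\mathbb{P}$ satisfies
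\begin{equation*}
  K\supseteq I,\qquad\abs{\xi-\eta}\leq N(x)/\abs{I}.
\end{equation*}
\end{definition}

The following construction is a form of matching pursuit \cite{MZ}. Choosing local trigonometric approximations by their $L^2$ energy is an idea that goes back to \cite{Carleson}.

\begin{lemma}\label{lem:Hilbert}
Let $\mathcal{H}$ be a Hilbert space, $g\in L^2(\R;\mathcal{H})$ and $\eps>0$. Then $g$ is captured at level $\eps$ by a list with $\Norm{N}{1}\leq8\eps^{-2}\Norm{g}{2}^2$.
\end{lemma}

\begin{proof}
Start with the remainder $\rho:=g$, and go through the generations of $\D$ from the longest intervals to the shortest. Suppose that some $K$ in the current generation, some half $K'$ of $K$ and some $\eta\in\R$ give a coefficient $a:=\ave{e_{-\eta}\rho}_{K'}$ with $\abs{a}>\eps/2$. Then put $(K,\eta)$ on the list, and subtract
\begin{equation*}
  \frac{\eps}{2}\frac{a}{\abs{a}}\,e_\eta1_{K'}
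\end{equation*}
from $\rho$. Repeat this as long as possible before passing to the next generation. Each step lowers $\Norm{\rho}{2}^2$ by $(\eps\abs{a}-\eps^2/4)\abs{K'}\geq\eps^2\abs{K}/8$. Hence the process terminates, and $\Norm{N}{1}=\sum\abs{K}\leq8\eps^{-2}\Norm{g}{2}^2$.

Now let $x\in I\in\D$, and suppose that $\abs{\ave{e_{-\xi}g}_{I'}}>\eps$ for a half $I'$ of $I$. Let $\rho$ be the remainder when the generation of $I$ has just been completed. Then $\abs{\ave{e_{-\xi}\rho}_{I'}}\leq\eps/2$, so that $\abs{\ave{e_{-\xi}(g-\rho)}_{I'}}>\eps/2$. On $I'$, the function $g-\rho$ is a sum of at most $N(x)$ terms $we_\eta$ with $\abs{w}=\eps/2$, each coming from a listed pair $(K,\eta)$ with $K\supseteq I$. One of these terms must satisfy
\begin{equation*}
  \frac{1}{N(x)}<\abs{\ave{e_{\eta-\xi}}_{I'}}\leq\frac{2}{\pi\abs{\xi-\eta}\abs{I}}.\qedhere
\end{equation*}
\end{proof}

\section{Frequency lists in interpolation spaces}

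By a \emph{simple} function we mean a measurable function with finitely many values and bounded support.

\begin{definition}
A Banach space $Y$ \emph{has short lists} if there is a $\gamma>0$ with the following property. For every grid and every $\eps\in(0,1]$, each simple $Y$-valued function $g$ with $\abs{g}\leq1_F$ is captured at level $\eps$ by a list with
\begin{equation*}
  \Norm{N}{1}\lesssim\eps^{-\gamma}\abs{F}.
\end{equation*}
\end{definition}

Let $\mathscr{F}(X,H)$ be the usual space of analytic functions on the strip $0<\operatorname{Re}z<1$ that defines $Y=[X,H]_\theta$. Calder\'on's inequality \cite[Lemma 4.3.2]{BL} provides a probability measure $\nu$ on $\R$, depending only on $\theta$, such that
\begin{equation}\label{eq:Calderon}
  \abs{\Phi(\theta)}_Y\leq\Big(\sup_{t\in\R}\abs{\Phi(it)}_X\Big)^{1-\theta}
  \Big(\int_\R\abs{\Phi(1+it)}_H\ud\nu(t)\Big)^{\theta},\qquad\Phi\in\mathscr{F}(X,H).
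\end{equation}
We use it for a domination of the kind studied in the theory of absolutely continuous operators; cf.\ \cite{Matter}.

\begin{proposition}\label{prop:interpolation}
If $X$ is a Banach space and $H$ is a Hilbert space, then $Y=[X,H]_\theta$ has short lists, with $\gamma=2/\theta$.
\end{proposition}

\begin{proof}
Write $g=\sum_jy_j1_{E_j}$ with disjoint sets $E_j\subseteq F$ and $\abs{y_j}_Y\leq1$. Choose $\Phi_j\in\mathscr{F}(X,H)$ of norm at most $2$ with $\Phi_j(\theta)=y_j$. The function
\begin{equation*}
  \tilde g:=\sum_j\Phi_j(1+i\,\cdot\,)\,1_{E_j}
\end{equation*}
takes values in the Hilbert space $\mathcal{H}:=L^2(\nu;H)$, and $\abs{\tilde g}_{\mathcal{H}}\leq2\cdot1_F$. For any interval $J$, apply \eqref{eq:Calderon} to $\Phi=\sum_j\ave{e_{-\xi}1_{E_j}}_J\Phi_j$. The coefficients here have absolute sum at most $1$, so
\begin{equation*}
  \abs{\ave{e_{-\xi}g}_J}_Y\leq2\,\abs{\ave{e_{-\xi}\tilde g}_J}_{\mathcal{H}}^\theta.
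\end{equation*}
Thus a list that captures $\tilde g$ at level $(\eps/2)^{1/\theta}$ also captures $g$ at level $\eps$. Lemma~\ref{lem:Hilbert} gives one with $\Norm{N}{1}\leq32(2/\eps)^{2/\theta}\abs{F}$.
\end{proof}

\section{Carleson's theorem for all $p>1$}\label{sec:proof}

In view of Propositions~\ref{prop:reduction} and~\ref{prop:interpolation}, the following result completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:dyadic}
If $Y$ is a UMD space with short lists, then $\Norm{Cf}{p}\lesssim\Norm{f}{p}$ on $L^p(\R;Y)$ for every $p\in(1,\infty)$.
\end{proposition}

\begin{proof}
It suffices to show, for every $p\in(1,\infty)$ and every simple $f$, that
\begin{equation}\label{eq:weak}
  \abs{\{Cf>1\}}\lesssim\Norm{f}{p}^p.
\end{equation}
Indeed, homogeneity and Marcinkiewicz interpolation then give the strong bounds for simple functions. They extend by density, since $C$ is sublinear and $Cf\leq\sum_{I\in\D}\ave{\abs{f}}_I1_I$, where only finitely many generations occur.

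Let $\Omega$ be the union of all $I\in\D$ with $\ave{\abs{f}^p}_I>1$. Considering the maximal such intervals, we see that $\abs{\Omega}\leq\Norm{f}{p}^p$. Fix an exponent $q>1+p+\gamma p'$. Below, $\delta$ ranges over $1,\frac12,\frac14,\dots$.

\subsubsection*{The lists}
Put $A:=(8/\delta)^{1/(p-1)}$ and $f_\delta:=f1_{\{\delta/4<\abs{f}\leq A\}}$. Then $\abs{f-f_\delta}\leq\delta/4+\delta\abs{f}^p/8$, and hence
\begin{equation}\label{eq:truncation}
  \sigma_{f-f_\delta}(J,\zeta)\leq\delta/2\qquad\text{for all $\zeta\in\R$ and all $J\in\D$ with }J\not\subseteq\Omega.
\end{equation}
Apply the definition of short lists to $g=f_\delta/A$, $\eps=\delta/(2A)$ and $F=\{\abs{f}>\delta/4\}$. We obtain a list $\mathbb{P}_\delta$ that captures $f_\delta$ at level $\delta/2$, with counting function satisfying
\begin{equation}\label{eq:count}
  \Norm{N_\delta}{1}\lesssim(A/\delta)^\gamma\abs{F}\lesssim\delta^{-\gamma p'-p}\Norm{f}{p}^p.
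\end{equation}
Using the trees of $f$ itself, we claim that outside $\Omega$,
\begin{equation}\label{eq:pointwise}
  Cf\lesssim\sum_\delta B_\delta,\qquad
  B_\delta:=\delta\Big(\frac{N_\delta}{\delta}\Big)^{1/q}
  +\Big(\sum_{(K,\eta)\in\mathbb{P}_\delta}T_{K,\eta,2\delta}^q\Big)^{1/q}.
\end{equation}
This implies \eqref{eq:weak}. By Lemma~\ref{lem:tree} and \eqref{eq:count},
\begin{equation*}
  \Norm{B_\delta}{q}\lesssim\delta^{1-1/q}\Norm{N_\delta}{1}^{1/q}
  \lesssim\delta^{1-(1+p+\gamma p')/q}\Norm{f}{p}^{p/q},
\end{equation*}
which is summable in $\delta$. Hence $\int_{\Omega^c}(Cf)^q\lesssim\Norm{f}{p}^p$, and Chebyshev's inequality applies.

\subsubsection*{Sorting the scales}
To prove \eqref{eq:pointwise}, fix $x\notin\Omega$ and $\xi\in\R$. For the intervals $I\in\D$ that contain $x$, define
\begin{equation*}
  a(I):=\sup\{\sigma_f(J,\zeta):\ I\subseteq J\in\D,\ \abs{\zeta-\xi}\leq1/\abs{I}\}.
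\end{equation*}
Then $\abs{c_I(\xi)}\leq a(I)\leq2$, and $a(I)$ can only increase as $I$ shrinks. Each class
\begin{equation*}
  \mathscr{I}_\delta:=\{I\ni x:\ \delta<a(I)\leq2\delta\}
\end{equation*}
therefore consists of consecutive intervals of the chain at $x$, and
\begin{equation*}
  W(e_{-\xi}f)(x)=\sum_\delta\sum_{I\in\mathscr{I}_\delta}c_I(\xi)k_I(x).
\end{equation*}
We show that the inner sum has norm $\lesssim B_\delta(x)$.

Assume that $\mathscr{I}_\delta$ is not empty, and let $I_0$ be its longest member. There are $J\supseteq I_0$ and $\zeta$ with $\abs{\zeta-\xi}\leq1/\abs{I_0}$ and $\sigma_f(J,\zeta)>\delta$. By \eqref{eq:truncation}, $\sigma_{f_\delta}(J,\zeta)>\delta/2$. So some $(K,\eta)\in\mathbb{P}_\delta$ has $K\supseteq J$ and $\abs{\zeta-\eta}\leq N_\delta(x)/\abs{J}$. In particular,
\begin{equation}\label{eq:close}
  K\supseteq I_0,\qquad N_\delta(x)\geq1,\qquad\abs{\xi-\eta}\leq2N_\delta(x)/\abs{I_0}.
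\end{equation}
Call $I\in\mathscr{I}_\delta$ \emph{long} if $\abs{\xi-\eta}\abs{I}>\delta$, and \emph{short} otherwise.

\subsubsection*{The long intervals}
By \eqref{eq:close}, their number is at most
\begin{equation*}
  1+\log_2(2N_\delta(x)/\delta)\lesssim(N_\delta(x)/\delta)^{1/q}.
\end{equation*}
Each contributes at most $2\delta$, for a total $\lesssim B_\delta(x)$.

\subsubsection*{The short intervals}
If $I$ is short, then $\abs{\eta-\xi}\leq1/\abs{I}$, so $\sigma_f(J',\eta)\leq a(I)\leq2\delta$ for every $J'\in\D$ containing $I$. Thus $I\in\mathcal{T}(K,\eta,2\delta)$. As the short intervals are consecutive,
\begin{equation*}
  \Babs{\sum_{I\text{ short}}c_I(\eta)k_I(x)}\leq2T_{K,\eta,2\delta}(x)\leq2B_\delta(x).
\end{equation*}
It remains to change $\eta$ back to $\xi$. Since $\ave{\abs{f}}_I\leq1$,
\begin{equation*}
\begin{split}
  \abs{e_\xi(x)c_I(\xi)-e_\eta(x)c_I(\eta)}
  &\leq\frac{1}{\abs{I}}\int_I\abs{e_\xi(x-y)-e_\eta(x-y)}\abs{f(y)}\ud y\\
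  &\leq2\pi\abs{\xi-\eta}\abs{I}.
\end{split}
\end{equation*}
Over the short intervals, these errors form a geometric series with sum at most $4\pi\delta\leq4\pi B_\delta(x)$. The factors $e_\xi(x)$ and $e_\eta(x)$ are unimodular and independent of $I$, so \eqref{eq:pointwise} follows.
\end{proof}

\section{General UMD spaces}\label{sec:general}

The Hilbert space was used only to produce short lists. We now construct them without it.

\begin{theorem}[Di Plinio]\label{thm:general}
Theorem~\ref{thm:main} holds for every UMD space $Y$.
\end{theorem}

Two ideas here come from \cite{DP}: local orthogonality with constant close to one, derived from uniform convexity, and its iteration over clusters of frequencies. We obtain the first from Bourgain's Hausdorff--Young inequality, and organize the second by means of a single increasing quantity.

By Pisier's theorem \cite{Pisier}, a UMD space $Y$ has an equivalent norm such that, for some $s\in[2,\infty)$ and $c\in(0,1]$,
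\begin{equation*}
  \abs{a}^s+c\abs{b}^s\leq\tfrac12(\abs{a+b}^s+\abs{a-b}^s),\qquad a,b\in Y.
\end{equation*}
We use this norm, made complex homogeneous by averaging its $s$th power over rotations. By Bourgain's theorem \cite{Bourgain}, \cite[Section 13.1]{HNVW3}, the Fourier transform maps $L^{s'}(\R;Y)$ boundedly to $L^s(\R;Y)$ for some $s\in[2,\infty)$. Both statements persist for larger $s$, with other constants, so we take the same $s$ in both.

\begin{lemma}\label{lem:local}
There is a $q\in[2,\infty)$ such that
\begin{equation*}
  \sum_{\xi\in\Lambda}\abs{\ave{e_{-\xi}G}_I}^q\leq(1+1/R)^q\ave{\abs{G}^q}_I
\end{equation*}
whenever $I$ is an interval, $G\in L^q(I;Y)$, $R\geq1$, and $\Lambda\subset\R$ is a finite set whose points are at least $R/\abs{I}$ apart.
\end{lemma}

\begin{proof}
Rescale to $I=[0,1)$, and put $a_\xi:=\ave{e_{-\xi}G}_I$. After a modulation, we may assume that $0\in\Lambda$ and $\abs{a_0}=\max_{\xi\in\Lambda}\abs{a_\xi}>0$. Let $G_0:=(G-a_0)1_I$. Apply Pisier's inequality to $a=(G+a_0)/2$ and $b=G_0/2$, and integrate over $I$. By Jensen's inequality,
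\begin{equation*}
  \abs{a_0}^s+c_1\Norm{G_0}{s}^s\leq\Norm{G}{s}^s,\qquad c_1:=2^{1-s}c.
\end{equation*}
Since $\Lambda$ is $1$-separated, the Sobolev inequality on unit intervals and Bourgain's theorem give
\begin{equation*}
  \sum_{\xi\in\Lambda}\abs{\hat G_0(\xi)}^s\lesssim\Norm{\hat G_0}{s}^s+\Norm{(\hat G_0)'}{s}^s\lesssim\Norm{G_0}{s'}^s\leq\Norm{G_0}{s}^s.
\end{equation*}
Also $a_\xi=\hat G_0(\xi)+a_0\ave{e_{-\xi}}_I$ and $\sum_{\xi\in\Lambda\setminus\{0\}}\abs{\ave{e_{-\xi}}_I}^s\leq1/R$. Hence
\begin{equation*}
  \sum_{\xi\neq0}\abs{a_\xi}^s\leq B(\Norm{G_0}{s}^s+\abs{a_0}^s/R)
\end{equation*}
with $B\geq1$ depending only on $Y$. Take $q:=sB/c_1\geq s$. As $\abs{a_\xi/a_0}\leq1$, Bernoulli's inequality yields
\begin{equation*}
  \Big(\sum_\xi\abs{a_\xi}^q\Big)^{s/q}
  \leq\abs{a_0}^s\Big(1+\frac sq\sum_{\xi\neq0}\frac{\abs{a_\xi}^s}{\abs{a_0}^s}\Big)
  \leq(1+1/R)\Norm{G}{s}^s\leq(1+1/R)\Norm{G}{q}^s.\qedhere
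\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Propositions~\ref{prop:reduction} and~\ref{prop:dyadic}, we need only show that $Y$ has short lists. Let $g$ be simple with $\abs{g}\leq1_F$, where we may take $F$ bounded, and let $\eps\in(0,1]$. Put
\begin{equation*}
  g_I(\xi):=\ave{e_{-\xi}g}_I,\qquad\kappa:=\eps^q/2,\qquad M:=3/\kappa,\qquad R:=18qM/\kappa.
\end{equation*}
Note that $(1+1/R)^q\leq1+2q/R\leq3$. By Lemma~\ref{lem:local}, an $R/\abs{I}$-separated set on which $\abs{g_I}^q\geq\kappa$ has at most $M$ points.

A \emph{state} is a finite family of disjoint intervals $I$, each carrying a finite $R/\abs{I}$-separated set $\Lambda_I$. By the same lemma, its \emph{value} satisfies
\begin{equation*}
  V:=\sum_I\abs{I}\sum_{\xi\in\Lambda_I}\big(\abs{g_I(\xi)}^q-\kappa\big)\leq3\abs{F}.
\end{equation*}
Let $\D'$ consist of the halves of the intervals of $\D$. We start from the longest intervals of $\D'$ that meet $F$, carrying empty sets, so that $V=0$. As long as the state contains some $I\in\D'$, we treat it by step (a), followed by (b) or (c).

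(a) Delete from $\Lambda_I$ the points with $\abs{g_I(\xi)}^q<\kappa$; this does not lower $V$. Then, while some $\xi$ with $\abs{g_I(\xi)}>\eps$ can be added to $\Lambda_I$ without spoiling the separation, add it and \emph{record} $(I,\xi)$. Each addition raises $V$ by at least $\kappa\abs{I}$, and in the end $\#\Lambda_I\leq M$.

(b) If $\Lambda_I$ is $2R/\abs{I}$-separated, replace $I$ by its halves, both carrying $\Lambda_I$. By convexity, $V$ does not decrease.

(c) Otherwise, choose an integer $j$ with $1\leq j\lesssim M^2\log R$ such that, for $\ell:=2^{-j}\abs{I}$, no two points of $\Lambda_I$ have their distance in $(1/(R\ell),R/\ell)$. This is possible because each pair excludes at most $1+2\log_2R$ values of $j$. Then $\abs{\xi-\xi'}\leq1/(R\ell)$ is an equivalence relation on $\Lambda_I$. A set $\Lambda'$ of representatives is $R/\ell$-separated, and $\#\Lambda'<\#\Lambda_I$, since some pair has distance less than $2R/\abs{I}\leq R/\ell$. Replace $I$ by its $2^j$ dyadic subintervals $J$ of length $\ell$, all carrying $\Lambda'$. For each skipped interval $L\in\D'$, meaning that $L\subsetneq I$ and $\abs{L}>\ell$, \emph{record} the pairs $(L,\xi)$ with $\xi$ in a maximal $R/\abs{L}$-separated subset of $\{\abs{g_L}>\eps\}$. These pairs have total length at most $jM\abs{I}$.

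We check that (c) raises $V$. Let $\Gamma$ be the class of $\eta\in\Lambda'$, and put $G:=\sum_Jg_J(\eta)1_J$. For $\xi\in\Gamma$, the function $e_{\eta-\xi}$ varies by at most $2\pi/R$ on each $J$. Therefore $g_I(\xi)$ and $\ave{e_{\eta-\xi}G}_I$, both of norm at most $1$, differ by at most $2\pi/R$. Lemma~\ref{lem:local} gives
\begin{equation*}
  \sum_{\xi\in\Gamma}\abs{g_I(\xi)}^q
  \leq(1+2q/R)\ave{\abs{G}^q}_I+\frac{2\pi q}{R}\#\Gamma
  \leq2^{-j}\sum_J\abs{g_J(\eta)}^q+\frac{9q}{R}\#\Gamma.
\end{equation*}
Summed over the classes, the last terms give at most $9qM/R=\kappa/2$. On the other hand, at least one penalty $\kappa$ has disappeared. So $V$ rises by at least $\kappa\abs{I}/2$.

The process ends after finitely many steps. Since $V\leq3\abs{F}$ throughout, the recorded pairs have total length $\lesssim\kappa^{-1}M^3\log R\,\abs{F}\lesssim\kappa^{-5}\abs{F}$. Every $I\in\D'$ that meets $F$ has been treated or skipped, and every point of $\Lambda_I$ was recorded with an interval containing $I$. Hence, if $I\in\D'$ and $\abs{g_I(\xi)}>\eps$, some recorded pair $(L,\eta)$ has $L\supseteq I$ and $\abs{\xi-\eta}\leq R/\abs{I}$. Replace each recorded interval by its parent, and repeat each pair $\lceil2R\rceil$ times. The resulting list captures $g$ at level $\eps$, and $\Norm{N}{1}\lesssim\kappa^{-7}\abs{F}\lesssim\eps^{-7q}\abs{F}$.
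\end{proof}

\end{document}
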